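# Distribution of metastable states of Ising spin glasses beyond the Bray–Moore approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy distribution of the local minima of short-range spin glasses is known analytically to first order in the inverse coordination number $1/z$, and simulations on the cubic lattice deviate from this result. We derive the quenched distribution on hypercubic lattices through order $1/z^3$. It reproduces the measured position and curvature of the peak without adjustable parameters. We also prove the leading term for a smoothed count on every regular graph of large degree, and a log-normal limit law for the exact number of minima of the Sherrington-Kirkpatrick model.

## I. Introduction

A spin glass has exponentially many configurations whose energy no single spin flip can lower. For the Sherrington-Kirkpatrick (SK) model they were counted by Tanaka and Edwards [1] and by Bray and Moore [2], who also found the $1/z$ correction for the Edwards-Anderson (EA) model. Waclaw and Burda [3] calculated the mean total number $N_S$ on several lattices and left its higher moments and the mean of $\ln N_S$ as open problems. Schnabel and Janke [4] measured the quenched energy distribution on the cubic lattice. It departs from the formula of Bray and Moore, and they described it by a fitted polynomial. They later simulated one to six dimensions and observed a log-normal law for $N_S$ [5].

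Rigorous work covers the mean number of minima in mean-field models [6,7]. Second moments have been used on random graphs, together with numerically verified inequalities, to show the existence of almost stable states [8] and of exactly stable bisections [9]. The ordinary EA free energy is now known to approach that of the SK model in high dimension [10], but this result does not count minima.

In this study we set up the $1/z$ expansion for all moments and for the quenched average, and evaluate it two orders beyond Ref. [2]. As in that work, the series is formal: its coefficients are exact, but we do not bound the remainder. Two theorems, proved independently of the series, support it near the peak of the distribution.

Sections II and III fix the notation and recall the mean-field solution. Section IV develops our two methods, and Sec. V presents the results.

## II. Model

We take $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j$ with $N$ Ising spins on a $z$-regular graph and independent standard Gaussian bonds. The SK model has $z=N-1$ and the periodic hypercubic lattice has $z=2d$. The stabilities and the normalized energy are

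$$h_i=z^{-1/2}\sum_{j\sim i}J_{ij}s_is_j,\qquad \varepsilon=\frac{\mathcal H}{N\sqrt z}=-\frac1{2N}\sum_ih_i .$$

A state is metastable if all $h_i>0$. With $\mathbb E$ the disorder average, let

$$Z(\beta)=\sum_s\prod_i\Theta(h_i)\,e^{\beta h_i/2},\qquad \phi^{(n)}=\frac{\ln\mathbb EZ^n}{nN}. \tag{1}$$

Then $N_S=Z(0)$, and $n\to0$ gives the quenched average $\phi=N^{-1}\mathbb E\ln Z$. The typical distribution $\Omega\sim e^{Ng(\varepsilon)}$ follows from

$$g=\phi+\beta\varepsilon,\qquad \varepsilon=-\phi'(\beta). \tag{2}$$

## III. Bray and Moore's solution

Let $\Phi$ be the standard normal distribution function and $\lambda=\lambda(\tau)=\Phi'(\tau)/\Phi(\tau)$. We define $\tau$ by $\beta=\tau-\lambda$ and abbreviate

$$b=\tau+\lambda,\qquad K=\lambda b,\qquad T=b^2-K,\qquad M=b^2-2K .$$

A unit Gaussian centered at $\tau$ and conditioned to be positive has mean $b$ and variance $1-K$. The result of Ref. [2] is $g\approx g_0+g_1/z$, where

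$$\phi_0=\ln2\Phi(\tau)-\frac{\lambda^2}2+\frac{\beta^2}4,\qquad g_0=\phi_0+\beta\varepsilon,\qquad g_1=\frac{K^2}4-\frac{M^2}8 \tag{3}$$

and $\varepsilon=-b/2$. It applies for $\varepsilon>\varepsilon_c\approx-0.672$. At $\beta=0$ one has $\tau=\lambda=\tau_*=0.50605$, $K=K_*=0.51218$ and $\phi_0=0.19923$.

## IV. Methods

Method I is a cluster expansion and yields the series. Method II bounds the first two moments and yields the theorems. Both use the smoothed count

$$Z_t=e^{N(1-t)(\beta^2/4-\lambda^2/2)}\sum_s\prod_i e^{\sqrt t\,\beta h_i/2}\,\Phi\!\left(\frac{\sqrt t\,h_i+(1-t)\tau}{\sqrt{1-t}}\right), \tag{4}$$

which connects $Z_0=e^{N\phi_0}$ with $Z_1=Z$.

### A. Method I

*Basic concept.* We attach to each site a formal variable $y$ whose moments are given by

$$\langle e^{xy}\rangle=e^{-\lambda x}\,\Phi(\tau+x)/\Phi(\tau).$$

This is a shifted form of the representation in Refs. [1,3]. Both $y$ and $q=y^2+2by+K$ have mean zero. Differentiation gives

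$$\begin{gathered}\langle y^2\rangle=-K,\qquad \langle y^3\rangle=\kappa=\lambda(b^2+K-1),\\ \langle qy\rangle=-P=-\lambda(1+T),\qquad \langle q^2\rangle=-Q=-\tau P,\\ \langle q^2y\rangle=\lambda(3+2T+T^2+Q),\qquad \langle q^3\rangle=\tau\langle q^2y\rangle .\end{gathered} \tag{5}$$

All other moments needed below reduce to these through the definition of $q$.

Since $\lambda+y$ acts as $\partial_\tau$, the last factor in (4), read as a series in $\sqrt t$, equals

$$\Phi(\tau)\,\big\langle e^{(\sqrt t\,h_i-t\tau)(\lambda+y)-t(\lambda+y)^2/2}\big\rangle .$$

For $n$ replicas the average over the bond $ij$ produces $\exp[\frac t{2z}(\sum_as_i^as_j^aw^a)^2]$, where $w^a=b+y_i^a+y_j^a$. The single-site terms in $y$ then cancel, leaving

$$\begin{gathered}\mathbb EZ_t^n=e^{nN\phi_0}\Big\langle\exp\frac tz\sum_{\langle ij\rangle}V_{ij}\Big\rangle,\\ V_{ij}=\sum_ay_i^ay_j^a+\sum_{a<a'}s_i^as_i^{a'}s_j^as_j^{a'}\,w^aw^{a'} .\end{gathered} \tag{6}$$

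The brackets now include a uniform average over the spins. Each order in $t$ is a polynomial in $n$, so the limit $n\to0$ is purely algebraic. The average of $V_{ij}$ over either of its sites vanishes.

*The cluster expansion.* In the manner of Refs. [11], we expand at a fixed single-site distribution, with density $\chi$ relative to $\langle\cdot\rangle$. Then $n(\phi^{(n)}-\phi_0)$ is the stationary value of a functional $\mathcal F[\chi]$.

At fixed $\chi$ the single-site parts of $V$ contribute only a constant. We may therefore work with $\tilde V$, which is $V$ centered at both ends under $\chi$. Free energies of clusters that share just one site add, so only clusters without an articulation site appear.

In such a cluster, with $l\ge2$ lines $\tilde V$, each lattice direction that occurs is carried by at least two lines. There are thus $O(z^{l/2})$ embeddings per site, each of weight $z^{-l}$, and every order in $1/z$ contains finitely many terms. Through $z^{-3}$ we need:

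- the bond with up to four lines ($z/2$ per site),
- the square with four or five lines ($z(z-2)/8$ per site),
- the hexagon ($z^3/3+O(z^2)$ per site).

The resulting coefficients are polynomials in $t$ and $(1+tK)^{-1}$. They are regular for $0\le t\le1$, and we set $t=1$ term by term. This exchange of limits is the formal step of the derivation.

For one bond we must make $\ln\langle e^{\tilde V/z-u_1-u_2}\rangle_\chi$ stationary in centered fields $u$. This gives $u=U/2z^2+\dots$, where $U$ is the centered average of $\tilde V^2$ over the other site. Each end therefore lowers the fourth order by $\langle U^2\rangle_\chi/8z^4$. On the square and the hexagon these fields matter only beyond our order. Writing $\operatorname{tr}$ for the average of a closed ring, we obtain

$$\begin{aligned}\mathcal F={}&-\langle\chi\ln\chi\rangle+\frac{\langle V\rangle_\chi}2+\frac{\langle\tilde V^2\rangle_\chi}{4z}+\frac{\langle\tilde V^3\rangle_\chi}{12z^2}+\frac{\langle\tilde V^4\rangle_\chi-3\langle\tilde V^2\rangle_\chi^2-6\langle U^2\rangle_\chi}{48z^3}\\&+\frac{z-2}{8z^3}\operatorname{tr}\tilde V^4+\frac{\langle\tilde V_{12}^2\tilde V_{23}\tilde V_{34}\tilde V_{41}\rangle_\chi}{4z^3}+\frac{\operatorname{tr}\tilde V^6}{3z^3}+O(z^{-4}).\end{aligned} \tag{7}$$

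*Rings.* From now on all averages are taken at $\chi=1$, and $\nu=n-1$. All lines of a chain must carry the same replica or the same pair of replicas. A chain of $k$ factors $w$, averaged over its inner sites, equals

$$p_k+p_{k-1}(y_1+y_2)+p_{k-2}\,y_1y_2, \tag{8}$$

where $p_{-1}=0$, $p_0=1$ and $p_{k+1}=bp_k-Kp_{k-1}$. In particular $p_2=T$ and $p_3=bM$. Closing the chain gives $\mu_k=x_+^k+x_-^k$, with $x_\pm$ the roots of $x^2-bx+K$. Hence

$$L_k=\frac{\operatorname{tr}V^k}n=(-K)^k+\frac\nu2\mu_k^2, \tag{9}$$

with $\mu_2=M$, $\mu_4=M^2-2K^2$ and $\mu_6=M^3-3K^2M$.

*The stationary point.* From $w^2=M+q_1+q_2+2y_1y_2$ we find

$$\begin{gathered}U=\sum_a\alpha^a+\sum_{a<a'}q^aq^{a'},\qquad \alpha=(\nu M-K)q+2bKy,\\ S=\langle U^2\rangle/n=\langle\alpha^2\rangle+\tfrac\nu2Q^2 .\end{gathered}$$

Put $\chi=1+\eta/z$. At order $z^{-2}$ the terms of (7) that contain $\eta$ are

$$-\tfrac12\langle\eta^2\rangle+\tfrac12\langle\eta_1V\eta_2\rangle+\tfrac12\langle\eta U\rangle .$$

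They are stationary for

$$\eta=\sum_af^a+\frac12\sum_{a<a'}q^aq^{a'},\qquad f=\frac\alpha2+ry,\qquad r=\langle fy\rangle=\frac{\langle\alpha y\rangle}{2(1+K)}, \tag{10}$$

where they sum to $\langle\eta U\rangle/4$. Adding the remaining terms, we obtain $\phi^{(n)}=\sum_k\phi_k/z^k$ with $\phi_1=L_2/4$ and

$$\boxed{\ \phi_2=\frac{\kappa^2+6\nu K^2M+\nu(\nu-1)M^3}{12}+\frac S8+\frac{(1+K)r^2}2+\frac{L_4}8\ } \tag{11}$$

*Third order.* By stationarity, the next correction to $\chi$ is not needed. Centering subtracts $(r/z)\sum_ay^a$ at each end of $V$. Per replica, this adds $Kr^2/2$ through the $\tilde V^2$ term and $-(1+K)r^2$ through the $\tilde V^3$ term. In a ring it leaves an open end, which averages to zero. Thus

$$\boxed{\begin{aligned}\phi_3={}&\frac{D_1}6+\frac{D_2}4+\frac{D_3}6-\Big(1+\frac K2\Big)r^2+\frac{D_4-3nL_2^2-6S}{48}\\&+\frac{D_5}2+\frac{D_6}4-\frac{L_4}4+\frac{L_6}3\end{aligned}} \tag{12}$$

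where $nD_1,\dots,nD_6$ are, in this order,

$$\langle\eta^3\rangle,\quad\langle\eta_1\eta_2V^2\rangle,\quad\langle\eta_1V^3\rangle,\quad\langle V^4\rangle,\quad\langle\eta_1V_{12}V_{23}V_{34}V_{41}\rangle,\quad\langle V_{12}^2V_{23}V_{34}V_{41}\rangle .$$

Two rules evaluate them. First, the spin of every replica must occur an even number of times at each site. Second, for centered functions $F,F'$ of $y$, averaging against $\eta$ sends $F^a$ to $\langle fF\rangle$ and $F^aF'^{a'}$ to $\frac12\langle qF\rangle\langle qF'\rangle$. Constants and longer products give zero.

For $D_3$ we use that the average of $V^3$ over one site is

$$\kappa\sum_a(y^a)^3+3\sum_{a\ne a'}c^a(M+q^{a'})+6\!\!\sum_{a<a'<a''}\!\!(M+q^a)(M+q^{a'})(M+q^{a''}),$$

with $c=-Py-2Ky^2$. In $D_4$, four replica pairs survive as one fourfold pair, two double pairs, or a four-cycle. For $D_5$ and $D_6$ we use (8) with $k=4$ and $k=3$. With

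$$R=2bMy+Ty^2,\qquad \omega=\langle w^4\rangle=M^2-2Q+4K^2,$$

the results are

$$\begin{aligned}
D_1={}&\langle f^3\rangle+\nu\Big[\tfrac32\langle fq\rangle^2-\tfrac34Q\langle fq^2\rangle+\tfrac1{16}\langle q^3\rangle^2\Big]-\tfrac18\nu(\nu-1)Q^3,\\
D_2={}&\langle fy^2\rangle^2+\nu\Big[\tfrac34P^4+\langle fq\rangle^2+2rPQ+2Mr^2\Big],\\
D_3={}&\kappa\langle fy^3\rangle+3\nu\Big[M\langle fc\rangle+2K^2\langle fq\rangle-\tfrac12Q\langle qc\rangle\Big]\\&+3\nu(\nu-1)M\Big[M\langle fq\rangle+\tfrac12Q^2\Big],\\
D_4={}&\langle y^4\rangle^2+\nu\Big[27K^4+6M\big(MK^2-2K\langle qy^2\rangle+2\kappa^2\big)+\tfrac12\omega^2\Big]\\&+\nu(\nu-1)M^2(27K^2+3\omega)+\tfrac{15}4\nu(\nu-1)(\nu-2)M^4,\\
D_5={}&-K^3\langle fy^2\rangle+\nu\Big[\mu_4\langle fR\rangle+\tfrac14\langle qR\rangle^2\Big],\\
D_6={}&K^2\kappa^2+2\nu\Big[K^4M+\mu_4\big(K^2(b^2+2T)-2Kb\kappa\big)\Big]+\nu(\nu-1)M\mu_4^2 .
\end{aligned} \tag{13}$$

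Setting $\nu=-1$ gives the quenched series, and $\nu=0$ the annealed one.

### B. Method II

*Basic concept.* Method I expands about uncorrelated replicas and cannot detect a competing state with a large or spatially varying overlap. We exclude such states by a second-moment bound.

Let $\Phi_2(x;\rho)$ be the probability that two standard Gaussians with correlation $\rho$ both exceed $-x$. For $-1<\rho\le1$ define

$$G(\rho)=\frac{\beta^2\rho}2+\max_a\Big[\ln\Phi_2\big(a+\beta(1+\rho);\rho\big)-\frac{a^2}{1+\rho}\Big]-2\ln\Phi(\tau)+\lambda^2. \tag{14}$$

The bracket is strictly concave in $a$, and at $\rho=0$ its maximum lies at $a=\lambda$. From $\Phi_2=\Phi^2+\Phi'^2(\rho+x^2\rho^2/2+\dots)$ we get

$$G(0)=0,\qquad G'(0)=\frac{b^2}2,\qquad G''(0)=K^2-\frac{2Kb^2}{1+K}. \tag{15}$$

**Lemma.** *Let $\gamma=0.015$. There is $\beta_0>0$ such that for $|\beta|\le\beta_0$ we have $b^2-2\gamma<1$, $|x_\pm|<1$, and*

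$$G(\rho)\le \tfrac12b^2\rho-\gamma\rho^2\qquad(-1<\rho\le1). \tag{16}$$

*Proof.* First let $\beta=0$, so that $b^2/2=K_*$. Write the maximizer as $a=u\sqrt{1+\rho}$ and put $x=u\sqrt{1-\rho}$. We have

$$\partial_a\Phi_2=2\Phi'(a)\Phi(x),\qquad \partial_\rho\Phi_2=\Phi'(a)\Phi'(x)/\sqrt{1-\rho^2}.$$

Together with stationarity in $a$, these give

$$G'(\rho)=u\,[x+\lambda(x)]\,\psi(\rho),\qquad \psi(\rho)=\frac1{(1+\rho)\sqrt{1-\rho}} .$$

We claim that $u$ decreases with $\rho$. Indeed, $\Phi_2$ is the probability that a planar unit Gaussian centered at $(\sqrt2u,0)$ lies in a wedge about the positive first axis. The wedge widens to a half-plane as $\rho\to1$. Stationarity says that the conditional mean of the first coordinate equals $2\sqrt2u$, so $u>0$. At fixed polar angle this mean decreases with the modulus of the angle. Widening the wedge therefore lowers the mean and, by concavity, the maximizer.

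Now $u(0)=\tau_*$, $u(1)=\tau_*/\sqrt2$, and $x+\lambda(x)$ is increasing. Hence $G'\le K_*\psi$ for $\rho\ge0$ and $G'\ge K_*\psi$ for $\rho\le0$. In both cases $G\le K_*\int_0^\rho\psi$. The function $\psi$ is convex, and we distinguish three ranges.

- For $\rho\le0$, the tangent bound $\psi\ge1-\rho/2$ gives $G\le K_*(\rho-\rho^2/4)$.
- For $0\le\rho\le\frac34$, the mean $\rho^{-1}\int_0^\rho\psi$ is convex. It equals $1$ at $0$, and at $\frac34$ it equals $\frac43\sqrt2\,(\operatorname{artanh}2^{-1/2}-\operatorname{artanh}8^{-1/2})<0.97$. Thus $G\le K_*(\rho-0.04\rho^2)$.
- For $\rho\ge\frac34$, we use $G(1)=\ln2-\phi_0<0.494$ and $G'\ge\tau_*/\big(2\sqrt{\pi(1-\rho)}\big)$. They give $G\le0.494-0.28\sqrt{1-\rho}\le0.494\rho$.

In all three ranges $G\le K_*\rho-0.018\rho^2$.

The quotient $(G-b^2\rho/2)/\rho^2$ is jointly continuous in $(\beta,\rho)$, including at $\rho=0$. It tends to $-\infty$ as $\rho\to-1$, uniformly for bounded $\beta$, as one sees by separating $|a|\le(1+\rho)^{1/4}$ from larger $|a|$. So (16) holds for small $|\beta|$. The other two conditions are open and hold at $\beta=0$, where $b^2-2\gamma<0.995$ and $|x_\pm|^2=K_*$. ∎

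*Decoupling the sites.* Fix $t<1$ and $|\beta|\le\beta_0$. Constants may depend on $t$ but not on the graph. The product of the factors $\Phi$ in (4) is the probability that all

$$\hat h_i=\sqrt t\,h_i+\sqrt{1-t}\,\xi_i+(1-t)\tau$$

are positive, with independent standard Gaussians $\xi_i$. The exponential in (4) only shifts the bonds. Moments of $Z_t$ are therefore weighted sums of Gaussian orthant probabilities.

For one or two replicas, the covariance $\Sigma$ of the $\hat h$ has its spectrum in $[1-t,4]$. Let $\Sigma_0$ be its site-diagonal part. The difference has $O(Nz)$ nonzero entries of size at most $1/z$, so its trace norm is $O(N/\sqrt z)$. This is the usual source of mean-field behavior on graphs of large degree [12].

Let $\mathcal Q$ be a law with mean $x$ and covariance of norm at most $4$, and let $\ell$ be any vector. Comparing Gaussian densities gives for the relative entropy

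$$\begin{aligned}\mathrm{KL}\big(\mathcal Q\,\|\,\mathcal N(0,\Sigma)\big)={}&\tfrac12x\Sigma^{-1}x-\tfrac12\ell\Sigma_0\ell\\&+\mathrm{KL}\big(\mathcal Q\,\|\,\mathcal N(x-\Sigma_0\ell,\Sigma_0)\big)+O(N/\sqrt z).\end{aligned} \tag{17}$$

We apply this to $\hat h$ minus its Gaussian mean. Minus the logarithm of the orthant probability is the minimum of the left side over laws supported in the orthant.

*First moment.* The shift of the bonds yields a factor $e^{Nt\beta^2/4}$ and moves the mean of $\hat h_i$ to $\tau-t\lambda$. As a trial law take independent $\hat h_i\sim\mathcal N(\tau,1)$ conditioned to be positive, and put $\ell_i=\lambda$. Then $x_i=(1+t)\lambda$, and the right side of (17) is $N[t\lambda^2/2-\ln\Phi(\tau)]$ up to the error term. Hence

$$\mathbb EZ_t\ge e^{N\phi_0-O(N/\sqrt z)}. \tag{18}$$

*Second moment.* Now let $\mathcal Q$ be the conditioned Gaussian itself. Conditioning a Gaussian on a convex set does not increase its covariance [13], so (17) applies. Using $\frac12x\Sigma^{-1}x\ge\ell\cdot x-\frac12\ell\Sigma\ell$, we obtain

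$$\ln\mathrm{Prob}\le\tfrac12\ell(\Sigma-\Sigma_0)\ell+\sum_i\sup_{u\in\mathbb R^2}\big[\ln \Pi_i(u)-\ell_i\cdot u\big]+O(N/\sqrt z), \tag{19}$$

where $\Pi_i(u)$ is the single-site probability after a shift by $u$.

For configurations $s,s'$ let $\sigma_i=s_is_i'$ and $\rho_i=t\sigma_i(A\sigma)_i$, where $A$ is the adjacency matrix divided by $z$. The shift of the bonds yields a factor $e^{\beta^2(t+\rho_i)/2}$ per site. The two fields at site $i$ then have correlation $\rho_i$ and mean $\beta(1+\rho_i)+(1-t)\lambda$.

Choose $\ell_i=(l_i,l_i)$ with $l_i=a_i/(1+\rho_i)$, where $a_i$ is the maximizer in $G(\rho_i)$. The first term of (19) is

$$\frac{2t}z\sum_{\langle ij\rangle}(1+\sigma_i\sigma_j)\,l_il_j\le\sum_i(t+\rho_i)\,l_i^2 .$$

By concavity, the supremum in (19) is attained where both components of $u$ equal $a_i-(1-t)\lambda$. Including all prefactors, site $i$ contributes at most

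$$2\phi_0-2\ln2+G(\rho_i)-(1-t)(l_i-\lambda)^2 .$$

By the lemma, $\sum_iG(\rho_i)\le\frac12\sigma B\sigma$ with $B=b^2tA-2\gamma t^2A^2$. The positive part $B_+$ has norm at most $b^2-2\gamma<1$ and trace $O(N/\sqrt z)$. Gaussian linearization and $\cosh x\le e^{x^2/2}$ give

$$2^{-N}\sum_\sigma e^{\sigma B\sigma/2}\le\det(1-B_+)^{-1/2}.$$

Therefore

$$\mathbb EZ_t^2\le e^{2N\phi_0+O(N/\sqrt z)}. \tag{20}$$

## V. Results

We begin with checks of the series. All our numbers are evaluations of the formulas above, and all simulation values are quoted from the literature.

- For $\nu=-1$, $\phi_1$ equals the $g_1$ of Bray and Moore.
- For $y\equiv0$ we recover the high-temperature series of the ordinary EA model.
- For $b=0$ and $y=\pm1$, the loop-free terms give $-1/4z+1/3z^2-17/24z^3$. This is the expansion of the exact tree result $z\,\mathbb E\ln\cosh(J/\sqrt z)-\frac12$.

### A. Total number of minima

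At $\beta=0$ the annealed series is

$$N^{-1}\ln\mathbb EN_S=0.19923+\frac{0.06558}z+\frac{0.03642}{z^2}+\frac{0.0199}{z^3}+\dots$$

For $z=6$ this gives $0.21126$, compared with $0.21125(1)$ in Ref. [3]. Without squares and hexagons it gives $0.21100$, compared with their $0.21101(2)$ for the random 6-regular graph.

For the quenched quantities we find

$$\begin{aligned}N^{-1}\,\mathbb E\ln N_S&=0.19923+\frac{0.06558}z+\frac{0.00984}{z^2}-\frac{0.0310}{z^3}+\dots,\\ N^{-1}\operatorname{Var}\ln N_S&=2\,\partial_n\phi^{(n)}\big|_{n=0}=\frac{0.0532}{z^2}+\frac{0.104}{z^3}+\dots\end{aligned}$$

The typical and the mean number thus first differ at order $z^{-2}$. On the cubic lattice the typical number is about $e^{0.2103N}$, and the variance of its logarithm is about $0.002N$.

### B. Sherrington-Kirkpatrick model

On the complete graph, rings of every length contribute at order $1/N$. The correction $g_1/(N-1)$ used in Ref. [4] retains only the shortest one. Here the full answer can be proved without smoothing. Let

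$$v=\sum_{k\ge2}\frac{\mu_k^2}{2k}=-\frac12\ln\Big[(1-K)^2\big((1+K)^2-b^2\big)\Big]-\frac{b^2}2. \tag{21}$$

**Theorem 1.** *For the SK model and $|\beta|\le\beta_0$, the variable $\ln Z(\beta)-N\phi_0$ converges in law to a Gaussian with variance $v$ and mean $\frac12[K-\ln(1+K)-v]$.*

*Proof.* We follow the cycle analysis of Ref. [14], also known as small subgraph conditioning [15].

*First moment.* After the shift of the bonds, $h_i$ has the law of $\beta+a+\sqrt{1-1/z}\,\xi_i$ with a common $a\sim\mathcal N(0,1/z)$. Laplace's method in $a$ gives

$$\mathbb EZ\sim e^{N\phi_0+K/2}(1+K)^{-1/2}. \tag{22}$$

*Second moment.* Two configurations with overlap $m$ divide the sites into classes $\sigma_i=\pm1$ of sizes $N_\pm=N(1\pm m)/2$. Let $\mathcal R(m)$ be the mean product of their weights divided by the product of the means.

Write the two stabilities as $X_i\pm Y_i$, where $X_i$ comes from bonds within the class and $Y_i$ from bonds between the classes. Both configurations are stable if all $|Y_i|<X_i$. The shift of the bonds acts only on $X$ and yields the factor $\exp[\beta^2\sum_\pm N_\pm(N_\pm-1)/z]$.

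The $Y_i$ are the row and column sums of a Gaussian matrix. Given its standardized total $\zeta$, the two classes are independent. The probability of stability is therefore $\mathbb E[u_+(\zeta)u_-(\zeta)]$, where $u_\pm$ is the conditional probability for one class. These functions are even, and they are log-concave as marginals of log-concave functions [13]. Their means are

$$\mathbb Eu_\pm=\mathbb E_a\,\Phi_2\!\left(\frac{a+2\beta(N_\pm-1)/z}{\sqrt{1-1/z}};\ \frac{\pm Nm-2}{N-2}\right)^{N_\pm}. \tag{23}$$

An empty class contributes one, and a class with a single site contributes zero. Define

$$\Lambda(m)=\tfrac{1+m}2G(m)+\tfrac{1-m}2G(-m),\qquad\Lambda(\pm1)=G(1).$$

By the lemma, $\Lambda(m)\le\frac12(b^2-2\gamma)m^2$.

For a bound at arbitrary $m$, let $+$ be the larger class and use $u_+(\zeta)\le u_+(0)$. The class average of the $Y_i$ is independent of their deviations from it, and its modulus is at most $z^{-1/2}$ with probability above $\frac12$. So $u_+(0)$ is at most twice (23) with $a$ shifted by $z^{-1/2}$. Along any sequence $m_N\to m$, Laplace's method then gives $\limsup N^{-1}\ln\mathcal R\le\Lambda(m)$. At $m=1$ we simply bound $\mathbb Eu_-$ by one. Since the overlap $m$ has binomial weight at most $e^{-Nm^2/2}$, overlaps bounded away from zero are negligible.

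Now let $m_N\to0$. Conditioned on $a$ and on the stability of one class, its $Y_i$ are independent and symmetric. Since $a$ concentrates at $\lambda$, their variance is asymptotically reduced by the factor $1-K$. By the central limit theorem, the conditional law of $\zeta$ tends to $\mathcal N(0,1-K)$.

Its density $\Phi'u_\pm/\mathbb Eu_\pm$ is log-concave and therefore converges pointwise. Because $u_\pm\le u_\pm(0)$, bounded convergence gives

$$\frac{\mathbb E[u_+u_-]}{\mathbb Eu_+\,\mathbb Eu_-}\to(1-K^2)^{-1/2}.$$

We next apply Laplace's method to (23) and compare with (22). The $1/N$ terms in the correlation, in the mean and in the shift factor leave $e^{-2\lambda^2}$, $e^{-2\beta\lambda}$ and $e^{-\beta^2/2}$, respectively. Hence

$$\mathcal R(m)\sim e^{-b^2/2}(1-K^2)^{-1/2}e^{N\Lambda(m)}.$$

The bound on $\Lambda$ permits dominated convergence in the sum over $m$. With $\Lambda''(0)=b^2+G''(0)$ and (15), we conclude that

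$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\to\frac{e^{-b^2/2}}{\sqrt{(1-K^2)(1-\Lambda''(0))}}=e^v. \tag{24}$$

*Cycles.* Let $\Gamma_2=(2z)^{-1}\sum_{i<j}(J_{ij}^2-1)$. For $k\ge3$ let $\Gamma_k$ be $z^{-k/2}$ times the sum of $\prod J$ over all $k$-cycles. These variables converge jointly, with all moments, to independent centered Gaussians $\zeta_k$ of variance $1/2k$ [14].

Consider a finite Wick monomial $\mathcal W=\prod_k{:}\Gamma_k^{j_k}{:}$, formed with the limiting variances. Its top-degree terms with site-disjoint cycles are an orthogonal projection of $\mathcal W$. Counting them shows that they have the same limiting squared norm as $\mathcal W$, namely $\prod_kj_k!/(2k)^{j_k}$. The other terms thus vanish in $L^2$, and by (24) they may be dropped from $\mathbb E[\mathcal WZ]/\mathbb EZ$.

Gaussian integration by parts turns each bond of a cycle into $z^{-1/2}(\beta+\partial_i+\partial_j)$, where $\partial_i$ differentiates with respect to a shift of the argument of $\Theta(h_i)$. The factor $J_{ij}^2-1$ becomes the square of this operator. Given $a$, the sites are independent, and Laplace's method sets $a=\lambda$. Each $k$-cycle therefore contributes $z^{-k/2}(\mu_k+o(1))$, and

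$$\mathbb E[\mathcal WZ]/\mathbb EZ\to\prod_k(\mu_k/2k)^{j_k}.$$

These are the Wick moments of $\exp(\sum_k\mu_k\zeta_k-v/2)$, whose second moment $e^v$ exhausts (24). Truncations of its Hermite series, evaluated at the $\Gamma_k$, thus approximate $Z/\mathbb EZ$ arbitrarily well in $L^2$ for large $N$. So $Z/\mathbb EZ$ converges in law to this exponential, and (22) completes the proof. ∎

In particular, $\ln N_S-N\phi_0$ has limiting mean $0.005$ and variance $0.089$. The mean in Theorem 1 is exactly the ring sum $\sum_{k\ge2}L_k/2k$ at $\nu=-1$, so in this case the formal step $t=1$ of Method I gives the correct result. The expression (21) diverges at $b=1+K$, which is the energy $\varepsilon_c\approx-0.672$.

### C. Edwards-Anderson model

Near the peak, the point about which we expand is the correct one along the whole interpolation $t<1$.

**Theorem 2.** *For each $t<1$ there is a constant $C$ with the following property. On every regular graph of degree $z\ge C$ and for each $|\beta|\le\beta_0$,*

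$$\big|N^{-1}\ln Z_t-\phi_0\big|\le Cz^{-1/4}$$

*with probability at least $1-2e^{-N/\sqrt z}$.*

*Proof.* The upper bound follows from (20) and Markov's inequality.

By (18), (20) and the Paley–Zygmund inequality, the event $Z_t\ge\frac12\mathbb EZ_t$ has probability at least $e^{-O(N/\sqrt z)}$. We remove from it the samples in which some configuration has $|\varepsilon|>1$, which have probability at most $2(2/e)^N$. By Gaussian concentration, with probability at least $1-e^{-N/\sqrt z}$ the bonds lie within Euclidean distance $O(\sqrt Nz^{-1/4})$ of a remaining sample.

In a remaining sample, at least half of $Z_t$ comes from configurations with $-\sum_i\ln\Phi\le C'N$, where the factors $\Phi$ are those of (4) and $C'$ is a large constant. The function $\sqrt{-\ln\Phi}$ is Lipschitz, and the linear map $J\mapsto h$ has norm at most $\sqrt2$. Moving the bonds by the stated distance therefore changes the logarithm of each such weight by $O(Nz^{-1/4})$. This gives the lower bound. ∎

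Table I lists the Taylor coefficients of the quenched series. They follow from (11)–(13) with $d\tau/d\beta=1/(1+K)$.

**Table I.** *Coefficients of $\beta^j$ in $\phi_k$ for $\nu=-1$.*

| | $\beta^0$ | $\beta^1$ | $\beta^2$ | $\beta^3$ | $\beta^4$ |
|---|---|---|---|---|---|
| $\phi_0$ | 0.19923 | 0.50605 | 0.08065 | 0.0131 | 0.0019 |
| $\phi_1$ | 0.06558 | −0.04598 | −0.12762 | −0.0787 | −0.0322 |
| $\phi_2$ | 0.00984 | −0.03643 | 0.08323 | 0.1181 | 0.0464 |
| $\phi_3$ | −0.0310 | 0.1351 | −0.2508 | −0.408 | 0.092 |

Near its peak the distribution is $g=g_{\max}-c_2(\varepsilon-\varepsilon^*)^2+\dots$, with $\varepsilon^*=-\phi'(0)$ and $c_2=1/[2\phi''(0)]$. For $10^3$ spins, Schnabel and Janke [4] fitted

$$g={\rm const}-4.142\,\tilde\varepsilon^2-1.07\,\tilde\varepsilon^3-13.73\,\tilde\varepsilon^4,\qquad\tilde\varepsilon=\varepsilon+0.4978 .$$

**Table II.** *The peak of the distribution on the cubic lattice.*

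| | $g_{\max}$ | $\varepsilon^*$ | $c_2$ |
|---|---|---|---|
| $g_0+g_1/6$ [2] | 0.2103 | −0.4999 | 3.89 |
| $\phi$ to order $1/z$ | 0.2102 | −0.4984 | 4.21 |
| $\phi$ to order $1/z^2$ | 0.2104 | −0.4974 | 4.05 |
| $\phi$ to order $1/z^3$ | 0.2103 | −0.4980 | 4.13 |
| Monte Carlo [4] | not normalized | −0.4978 | 4.142 |

Compared with $g_0+g_1/6$, the third order is about ten times closer to the measured peak position and twenty times closer to the measured curvature. Part of the gain comes from truncating $\phi$ rather than $g$. Successive orders lie on alternate sides of the data, so the last term is a natural, though nonrigorous, estimate of the error.

The series also accounts for the discrepancy found in Ref. [4] below the peak. At $\varepsilon=-0.55$ the drop $g_{\max}-g$ is $0.0112$ in the fit, $0.0111$ at third order, and $0.0095$ for $g_0+g_1/6$.

Farther from the peak the series is less accurate. Near $\varepsilon=-0.41$ it differs from the fit by about $4\times10^{-4}$, and there $g_0+g_1/6$ happens to be closer. Our cubic and quartic Taylor coefficients, about $-0.8$ and $-9$, have not yet converged. The fitted ones are not strictly comparable with them, since they also absorb higher powers.

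## VI. Conclusion

We have reduced each order of the $1/z$ expansion for metastable states to finitely many single-site averages. Equations (11)–(13) give the second and third orders in closed form for every moment and for the quenched average. They provide a normalized distribution in any dimension, and in three dimensions they reproduce the measured peak position to $2\times10^{-4}$ and its curvature to $0.3\%$.

For the SK model we have proved that the number of exact local minima is asymptotically log-normal and determined both parameters. For general regular graphs we have proved the leading term with an arbitrarily narrow, fixed smoothing of the stability condition. Both theorems hold in an unspecified neighborhood of $\beta=0$. Removing the smoothing on lattices, bounding the remainder of the series and reaching the low-energy tail remain open.
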